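\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\X}{\operatorname{X}}
\newcommand{\Y}{\operatorname{Y}}
\newcommand{\SY}{\operatorname{SY}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ar}{\mathrm A}
\newcommand{\Ag}{\mathrm A^{\g}}
\newcommand{\F}{\mathcal F_\lambda}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
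\newcommand{\half}{\tfrac12}

\title{Spinor representations and characters of twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoroshkin and Nazarov realized the irreducible finite-dimensional modules of the twisted Yangians $\Y(\spl_n)$ and $\Y(\so_n)$ through intertwining operators between tensor products of exterior powers of $\CC^n$. Their theorem excludes the $\Y(\so_n)$-modules which do not integrate to the group $\mathrm{SO}_n$. We realize all the excluded modules for $n\ge3$, by adding a spinor factor and using the dual pair $(\mathrm O_{2m+1},\mathrm O_n)$. For the old and the new tensor products alike, we give necessary and sufficient conditions for irreducibility and for cyclicity of the highest vector. We also show that their composition multiplicities are those of Verma modules of types $B$, $C$ and $D$. This yields a Kazhdan--Lusztig formula for the dimension of every irreducible finite-dimensional module of $\Y(\spl_n)$, and of $\Y(\so_n)$ with $n\ge3$.
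\end{abstract}

\setcounter{section}{-1}
\section{Preface}

\subsection{\itshape Brief introduction}

Twisted Yangians were introduced by Olshanski \cite{O}. They are coideal subalgebras $\Y(\so_n)$ and $\Y(\spl_n)$ of the Yangian $\Y(\gl_n)$. Molev \cite{M1} classified their irreducible finite-dimensional modules by highest weights, and obtained each module as a subquotient of a tensor product of evaluation modules. For $n=2$ he obtained each module as a tensor product.

Khoroshkin and Nazarov \cite{KN} replaced the subquotients by images of intertwining operators between tensor products of exterior powers of $\CC^n$. They used Mickelsson algebras, their work with Vinberg \cite{KNV}, and the dual pairs $(\mathrm{Sp}_{2m},\mathrm{Sp}_n)$ and $(\mathrm O_{2m},\mathrm O_n)$. Their construction reaches all irreducible finite-dimensional modules of $\Y(\spl_n)$. For $\Y(\so_n)$ it reaches only the \emph{integrable} ones, on which the action of $\so_n$ comes from $\mathrm{SO}_n$. The sequel with Papi \cite{KNP} made the operators explicit and dropped an auxiliary condition on the order of the tensor factors. It retained the assumption of integrability.

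The present article removes that assumption. By Theorem \ref{spinor}, for $n\ge3$ every non-integrable irreducible finite-dimensional $\Y(\so_n)$-module is, up to the action of the centre, the image of an intertwining operator. The source and the target are tensor products of one spinor module and several exterior powers. The dual pair behind this result is $(\mathrm O_{2m+1},\mathrm O_n)$.

There are thus three families of tensor products with $m$ exterior factors, attached to the root systems $B_m$, $C_m$ and $D_m$. We call them \emph{standard modules}, and prove two further theorems for all three families. Theorem \ref{KL} gives the composition factors of standard modules, and expresses the irreducible modules through the standard ones by Kazhdan--Lusztig polynomials. Theorem \ref{criterion} says exactly when a standard module is generated by its highest vector, and exactly when it is irreducible. It replaces the dominance condition of \cite{KN,KNP} by the avoidance of a finite, explicit and minimal set of hyperplanes.

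Theorem \ref{KL} determines the dimensions of all the irreducible modules in question. It also determines their characters, with one exception. If $n$ is even and an integrable $\Y(\so_n)$-module is not isomorphic to its conjugate under $\mathrm O_n$, then we obtain only the sum of the characters of the two conjugates.

For $\Y(\gl_n)$ results of this kind are known. Cyclicity and irreducibility were treated by Akasaka and Kashiwara \cite{AK} in the quantum affine setting, and by Nazarov and Tarasov \cite{NT1,NT2}. The Kazhdan--Lusztig formula which served as our model is due to Arakawa \cite{A}, who used the functor of \cite{AS}. For twisted Yangians there is another route to dimensions. Rectangular finite $W$-algebras are quotients of twisted Yangians, see Brown \cite{Br}, and Losev \cite{L} computed the dimensions of irreducible $W$-algebra modules with integral central character. That route involves a Lie algebra whose rank grows with $n$. Our formula uses a Weyl group of rank $m$ for every $n$, and allows arbitrary complex spectral parameters. A geometric approach to representations of twisted Yangians is being developed by Nakajima \cite{N}, following Y.~Li.

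Section 1 concerns an arbitrary reductive Lie algebra $\g$ and the functor of coinvariants used in \cite{KN}. It was shown there that this functor takes an irreducible module to an irreducible module or to zero. Our Proposition \ref{sub} describes all submodules of the image of any module. Statements of this type go back to Lepowsky and McCollum \cite{LM} and to Bernstein and Gelfand \cite{BG}, and we claim no novelty for the methods of that section. The comparison of lengths of weights in Proposition \ref{good} is the familiar argument with minimal types; cf.\ \cite{BG,PRV}.

\subsection{\itshape Overview of Section 2}

Subsections 2.1 and 2.2 recall the twisted Yangians and define the standard modules. In Subsection 2.3 we construct the Olshanski homomorphism for $\g=\so_{2m+1}$. The formula has the same shape as that for $\so_{2m}$ in \cite{KN1,KN}. To prove it we reverse the comparison with the centralizer construction of \cite{O} which was made in \cite[Section 6]{KN1}. In Subsection 2.4 we identify the coinvariants of Verma modules with the standard modules. By Lemma \ref{gen} this needs a calculation with only two coefficients of the generating series.

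\subsection{\itshape Overview of Section 3}

Subsection 3.1 contains an estimate for weights. In Subsection 3.2 we use it to find which irreducible $\g$-modules survive in the coinvariants, and to prove that the highest vector is cyclic in the dominant case. The three main theorems are then proved in Subsections 3.3, 3.4 and 3.5.

\section{Spaces of coinvariants}

\subsection{\itshape Generalities}

Let $\g=\n\oplus\h\oplus\n'$ be a reductive complex Lie algebra with a triangular decomposition. The roots of $\n'$ are taken as positive. Write $H_\beta$ and $s_\beta$ for the coroot and the reflection of a root $\beta$. Let $W$ be the Weyl group, let $\rho$ be half the sum of positive roots, and put $w\circ\mu=w(\mu+\rho)-\rho$. Fix a $W$-invariant symmetric form on $\h^*$ with $(\beta,\beta)>0$ for all roots. We denote by $M_\mu$ the Verma module, by $1_\mu$ its highest vector, and by $N_\mu$ its maximal proper submodule. Put $L_\mu=M_\mu/N_\mu$.

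Call $\la\in\h^*$ \emph{dominant} if $(\la+\rho)(H_\beta)$ is not a negative integer for any $\beta>0$. In \cite{KN} this is called nonsingularity of $\la+\rho$. We need three standard facts on the category $\mathcal O$.

\begin{itemize}
\item[(O1)] Each orbit $W\circ\la$ contains a dominant weight. If $\la$ is dominant, then $w\circ\la-\la$ is never a non-empty sum of positive roots \cite[Section 3.5]{Hu}.
\item[(O2)] If $\beta>0$ and $(\mu+\rho)(H_\beta)$ is a positive integer, then $M_{s_\beta\circ\mu}$ embeds into $N_\mu$. If $L_{\mu'}$ is a composition factor of $N_\mu$, then $\mu'$ is obtained from $\mu$ by a non-empty chain of such steps $\mu\mapsto s_\beta\circ\mu$ \cite[Theorems 4.6 and 5.1]{Hu}.
\item[(O3)] If $\la$ is dominant, then every element of $\End_\CC M_\la$ which is finite under the adjoint action of $\g$ comes from $\U(\g)$; see \cite[Section 3]{BG} or \cite[6.9]{J}.
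\end{itemize}

Fix a finite-dimensional $\g$-module $V$ on which $\h$ acts semisimply. Put $\Ar=\U(\g)\ot\End V$. Let $\delta:\U(\g)\to\Ar$ be the diagonal embedding, and let $\Ag$ be the centralizer of its image. For $M\in\mathcal O$ and $\la\in\h^*$ put
$$
\F(M)=\bigl((M\ot V)/\n\,(M\ot V)\bigr)^\la,
$$
where the superscript indicates a weight subspace. This is an $\Ag$-module. For all $\la$ and $\mu$, sending $v$ to the class of $1_\mu\ot v$ gives a bijection
\begin{equation}\label{iota}
V^{\la-\mu}\to\F(M_\mu).
\end{equation}

\begin{lemma}\label{exact}
Let $\la$ be dominant. For $K\in\mathcal O$, the $\n'$-invariant vectors of weight $\la$ project bijectively onto $(K/\n K)^\la$. The latter space is an exact functor of $K$.
\end{lemma}

\begin{proof}
Write $K=K'\oplus K''$, where $K'$ is the component with the generalized central character of $M_\la$. Since $L_\la$ is not a composition factor of $K''$, both spaces vanish for $K''$. By (O1), $\la+\beta$ is not a weight of $K'$ for any $\beta>0$. So for $K'$ both spaces equal $(K')^\la$, which is exact in $K$.
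\end{proof}

For the rest of this section $\la$ is dominant. Then $\F$ is exact, and for $M'\subset M$ we regard $\F(M')$ as a submodule of $\F(M)$.

\subsection{\itshape Submodules}

\begin{proposition}\label{sub}
Every $\Ag$-submodule of $\F(M)$ equals $\F(M')$ for some $\g$-submodule $M'\subset M$.
\end{proposition}

\begin{proof}
An exact functor respects sums of submodules, so it suffices to treat a cyclic submodule $\Ag v$. By Lemma \ref{exact} we may regard $v$ as an $\n'$-invariant vector of weight $\la$ in $M\ot V$. We have $\Ar v=M'\ot V$ for some submodule $M'$. Clearly $\Ag v\subset\F(M')$.

Let $\g$ act on $\End V$ by commutators. Since $\Ar=(1\ot\End V)\,\delta(\U(\g))$, the map
$$
\End V\ot M_\la\to M'\ot V,\qquad c\ot u1_\la\mapsto(1\ot c)\,\delta(u)\,v
$$
is a surjective homomorphism of $\g$-modules. By Lemma \ref{exact}, any $v'\in\F(M')$ is the image of $\varphi(1_\la)$ for some homomorphism $\varphi:M_\la\to\End V\ot M_\la$. View $\varphi$ as an invariant element of $\End V\ot\End_\CC M_\la$. Its components in the second factor are finite under the adjoint action. By (O3) and complete reducibility, $\varphi$ comes from an invariant element $\sum c_p\ot u_p$ of $\End V\ot\U(\g)$. Then $\sum(1\ot c_p)\,\delta(u_p)$ lies in $\Ag$ and maps $v$ to $v'$.
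\end{proof}

\begin{corollary}\label{top}
The $\Ag$-module $\F(L_\mu)$ is irreducible or zero. Every proper $\Ag$-submodule of $\F(M_\mu)$ is contained in $\F(N_\mu)$.
\end{corollary}

\subsection{\itshape Good pairs and critical roots}

Suppose that $\la-\mu$ is a weight of $V$. As in \cite{KNP}, a pair $(\la,\mu)$ with dominant $\la$ is called \emph{good} if
$$
(\mu+\rho)(H_\beta)\le0\quad\text{for every }\beta>0\text{ with }(\la+\rho)(H_\beta)=0 .
$$
The numbers on the left are integers. For any $\la$, dominant or not, call a root $\beta$ of either sign \emph{critical} for $(\la,\mu)$ if
\begin{equation}\label{crit}
(\la+\rho)(H_\beta)\in\ZZ_{>0},\qquad(\mu+\rho)(H_\beta)\in\ZZ_{>0},\qquad V^{\la-s_\beta\circ\mu}\ne0 .
\end{equation}
Then $w(\beta)$ is critical for $(w\circ\la,w\circ\mu)$ for any $w\in W$. If $\la$ is dominant, all critical roots are positive.

\begin{proposition}\label{good}
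Let $\la$ be dominant, and let $\nu=\la-\mu$ be a weight of $V$.
\begin{itemize}
\item[\rm(i)] There is $w\in W$ such that $w\circ\la=\la$, the pair $(\la,w\circ\mu)$ is good, and $\F(M_{w\circ\mu})\cong\F(M_\mu)$. If $(\la,\mu)$ is not good, then $\F(L_\mu)=0$.
\item[\rm(ii)] Let $(\la,\mu)$ be good. If $L_{\mu'}$ is a composition factor of $N_\mu$ and $\nu'=\la-\mu'$, then $(\nu',\nu')-(\nu,\nu)>0$.
\item[\rm(iii)] Let $(\la,\mu)$ be good. Then $\F(N_\mu)\ne0$ if and only if some root is critical.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that $\beta>0$ violates goodness. Then $s_\beta\circ\la=\la$ and $M_{s_\beta\circ\mu}\subset N_\mu$. Since $\la-s_\beta\circ\mu=s_\beta(\nu)$, the spaces $\F(M_{s_\beta\circ\mu})\subset\F(M_\mu)$ have the same dimension by \eqref{iota}. Hence they coincide, and $\F(L_\mu)=0$. Replace $\mu$ by the smaller weight $s_\beta\circ\mu$ and repeat. The process stops because $W$ is finite.

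(ii) Put $p=(\mu+\rho)(H_\beta)$ and $q=(\la+\rho)(H_\beta)$. A step $\mu\mapsto s_\beta\circ\mu$ from (O2) replaces $\nu$ by $\nu+p\beta$, and so adds $p\,q\,(\beta,\beta)$ to $(\nu,\nu)$. At every step of the chain $p>0$, while $q=p+\nu(H_\beta)$ is an integer. By dominance $q\ge0$. At the first step $q\ne0$ by goodness.

(iii) If $\beta$ is critical, then $0\ne\F(M_{s_\beta\circ\mu})\subset\F(N_\mu)$. Conversely, if $\F(N_\mu)\ne0$, then $\F(L_{\mu'})\ne0$ for a composition factor $L_{\mu'}$ of $N_\mu$. Hence $\F(M_{\mu'})\ne0$. Let $\beta$ be the root at the first step of a chain from $\mu$ to $\mu'$. Then $M_{\mu'}\subset M_{s_\beta\circ\mu}$, so that $\F(M_{s_\beta\circ\mu})\ne0$. We have seen that $p,q\in\ZZ_{>0}$ for this root. Thus $\beta$ is critical.
\end{proof}

\section{Twisted Yangians and dual pairs}

\subsection{\itshape Yangians}

Our conventions agree with \cite[Subsection 4.2]{KN}. The Yangian $\Y(\gl_n)$ is generated by the coefficients of the entries of an $n\times n$ matrix $T(x)=1+T^{(1)}x^{-1}+\cdots$. Its relations and comultiplication are
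$$
(x-y)[T_{ij}(x),T_{gh}(y)]=T_{gj}(x)T_{ih}(y)-T_{gj}(y)T_{ih}(x),\qquad
T_{ij}(x)\mapsto\sum_hT_{ih}(x)\ot T_{hj}(x).
$$
Let $n\ge2$ and $l=[n/2]$. Let $\g'$ be $\so_n$ or $\spl_n$; the upper of two signs will refer to $\so_n$. A tilde denotes transposition relative to the form on $\CC^n$ preserved by $\g'$. The twisted Yangian $\Y(\g')$ is the subalgebra generated by the coefficients of the entries of
$$
S(x)=\widetilde T(-x)\,T(x)=1+S^{(1)}x^{-1}+S^{(2)}x^{-2}+\cdots.
$$
The comultiplication restricts to the coaction
\begin{equation}\label{coact}
S_{ij}(x)\mapsto\sum_{g,h}S_{gh}(x)\ot\widetilde T_{ig}(-x)\,T_{hj}(x).
\end{equation}
Let $E_{ij}$ be the matrix units, and let $G$ be the matrix with the entries $E_{ij}-\widetilde E_{ij}\in\g'$. The assignment $G\mapsto S^{(1)}$ embeds $\g'$ into $\Y(\g')$. There is an evaluation homomorphism
\begin{equation}\label{eval}
\Y(\g')\to\U(\g'),\qquad S(x)\mapsto1+(x\pm\half)^{-1}G .
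\end{equation}
Multiplying $S(x)$ by an even scalar series with constant term $1$ defines an automorphism of $\Y(\g')$. Two modules are \emph{similar} if they become isomorphic after a twist by such an automorphism. The elements fixed by all these automorphisms form the subalgebra $\SY(\g')$.

Put $R(x)=1-\Pi x^{-1}$, where $\Pi$ is the flip of $\CC^n\ot\CC^n$. Let $\widetilde R(x)$ be its transpose in one tensor factor. The algebra $\X(\g')$ is defined by a matrix of generating series, also denoted by $S(x)$, subject only to the reflection equation
\begin{equation}\label{RE}
R(x-y)S_1(x)\widetilde R(-x-y)S_2(y)=S_2(y)\widetilde R(-x-y)S_1(x)R(x-y).
\end{equation}
The following facts are proved in \cite[Chapter 2]{M2}.

\begin{itemize}
\item[(Y1)] There is a series $O(x)$ with constant term $1$ and with central coefficients in $\X(\g')$, such that $O(x)O(-x)=1$ and
$S(x)\mp2x\widetilde S(x)=(1\mp2x)\,O(x)\,S(-x)$.
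The algebra $\Y(\g')$ is the quotient of $\X(\g')$ by the relation $O(x)=1$.
\item[(Y2)] The algebra $\Y(\g')$ is the tensor product of its centre and $\SY(\g')$. The centre is generated by the coefficients of $\operatorname{qdet}T(x)\operatorname{qdet}T(n-1-x)$. This series is central and group-like in $\Y(\gl_n)$.
\item[(Y3)] Give $S^{(r)}_{ij}$ the degree $r-1$. The associated graded algebra of $\Y(\g')$ is the enveloping algebra of $\{Z(t)\in\gl_n[t]:Z(-t)=-\widetilde Z(t)\}$. The symbol of $S^{(r)}_{ij}$ is $(E_{ij}+(-1)^r\widetilde E_{ij})\,t^{r-1}$. The scalar matrices $t,t^3,\ldots$ are symbols of central elements.
\end{itemize}

By (Y1) the matrix $O(x)^{-1/2}S(x)$ satisfies the relations of $\Y(\g')$. It defines a homomorphism
\begin{equation}\label{section}
\Y(\g')\to\X(\g'),
\end{equation}
through which we restrict $\X(\g')$-modules to $\Y(\g')$ and to $\SY(\g')$. By (Y2), the algebra $\X(\g')$ is generated by its centre and by the image of $\SY(\g')$.

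\begin{lemma}\label{gen}
The algebra $\SY(\so_n)$ is generated by $\so_n$ and by the elements
$$
J(v)=\sum_{i,j}v_i\,v_j\,S^{(2)}_{ij},
$$
where the basis of $\CC^n$ is orthonormal and $v$ ranges over the isotropic vectors.
\end{lemma}

\begin{proof}
An even scalar factor does not change $S^{(1)}$, and adds a scalar matrix to $S^{(2)}$. So the listed elements lie in $\SY(\so_n)$. Let $\mathfrak p$ be the space of traceless symmetric matrices. It is spanned by the matrices $(v_iv_j)$ with isotropic $v$. Hence the symbols of the listed elements span $\so_n\oplus\mathfrak p\,t$. We have $[\mathfrak p,\mathfrak p]=\so_n$ and $[\so_n,\mathfrak p]=\mathfrak p$. By (Y3), the listed elements and the centre together generate $\Y(\so_n)$. Now apply the tensor product decomposition in (Y2).
\end{proof}

\subsection{\itshape Standard modules}

For $0\le k\le n$ and $z\in\CC$ let $\Lambda^k_z$ be the exterior power $\Lambda^k=\Lambda^k(\CC^n)$ with the action
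$$
T_{ij}(x)\mapsto\delta_{ij}+E_{ij}\,(x-z-\half)^{-1}.
$$
This is the module $\Phi^k_{z+1/2}$ of \cite{KN}. We consider three cases:
$$
\begin{array}{c|cccc}
&\g'&\g&\rho_a&\Sigma\\ \hline
\mathrm{(B)}&\so_n&\so_{2m+1}&\half-a&\text{an irreducible spinor module}\\
\mathrm{(C)}&\spl_n&\spl_{2m}&-a&\text{trivial}\\
\mathrm{(D)}&\so_n&\so_{2m}&1-a&\text{trivial}
\end{array}
$$
Here $\Sigma$ is a $\g'$-module, on which $\Y(\g')$ acts through \eqref{eval}. In case (B) with even $n$ it may be either of the two half-spinor modules. For $k\in\{0,\ldots,n\}^m$ and $z\in\CC^m$, the \emph{standard module} is
\begin{equation}\label{standard}
\Phi(k,z)=\Sigma\ot\Lambda^{k_1}_{z_1}\ot\cdots\ot\Lambda^{k_m}_{z_m}.
\end{equation}
By (Y2) the centre of $\Y(\g')$ acts on it by scalars. So it has the same submodules over $\Y(\g')$ and over $\SY(\g')$.

The defining module of $\g$ has a basis indexed by $\pm1,\ldots,\pm m$, and also by $0$ in case (B). The Lie algebra $\g$ is spanned by the elements $F_{ab}=E_{ab}-E_{-b,-a}$. In case (C) the last matrix unit is multiplied by the sign of $ab$. The subalgebras $\n,\h,\n'$ are spanned by the $F_{ab}$ with $a>b$, $a=b$, $a<b$ respectively. Put $\mu_a=\mu(F_{aa})$ and $(\mu,\mu)=\mu_1^2+\cdots+\mu_m^2$. The labels $\rho_a$ with $a>0$ are given in the table. We match pairs $(\la,\mu)$ with parameters $(k,z)$ by
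\begin{equation}\label{labels}
z_a=\mu_a+\rho_a,\qquad k_a=\la_a-\mu_a+\tfrac n2,\qquad y_a:=\la_a+\rho_a=z_a+k_a-\tfrac n2 .
\end{equation}
The values of $\la+\rho$ on the positive coroots are $y_a-y_b$ and $-y_a-y_b$ for $1\le a<b\le m$, together with all $-2y_a$ in case (B) and all $-y_a$ in case (C).

In cases (C) and (D) we take $V=\Lambda(\CC^m\ot\CC^n)$ with the action of $\g$ from \cite[Subsection 4.1]{KN}. The module $V$ for case (B) is constructed next.

\subsection{\itshape The Olshanski homomorphism for $\so_{2m+1}$}

In this subsection and the next, the basis of $\CC^n$ in case (B) is orthonormal. Put $N=2m+1$. Let $\Cl$ be the Clifford algebra of $\CC^N\ot\CC^n$. It has generators $\gamma_{ai}$ with $|a|\le m$ and $1\le i\le n$, and relations
$$
\gamma_{ai}\gamma_{bj}+\gamma_{bj}\gamma_{ai}=\delta_{a,-b}\,\delta_{ij}.
$$
Introduce the matrices $\Gamma$ and $\Gamma'$ with the entries $\Gamma_{ai}=\gamma_{ai}$ and $\Gamma'_{ia}=\gamma_{-a,i}$. Put $F=(F_{ab})$. The usual commuting homomorphisms from $\U(\so_N)$ and $\U(\so_n)$ to the even part $\Cl_0$ are
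\begin{equation}\label{spin}
F\mapsto\zeta(F)=\Gamma\Gamma'-\tfrac n2,\qquad G\mapsto\Gamma'\Gamma-\tfrac N2 .
\end{equation}
Commutators with their images give the natural actions on $\CC^N\ot\CC^n$.

\begin{proposition}\label{olsh}
{\rm(i)} There is a homomorphism $\X(\so_n)\to\U(\so_N)\ot\Cl_0$ such that
\begin{equation}\label{hom}
S(x)\mapsto1+\Gamma'\,(x-m+F)^{-1}\,\Gamma .
\end{equation}
Here the entries of $F$ lie in the first tensor factor.

{\rm(ii)} Its image and the centre of $\U(\so_N)$ together generate the algebra of $\so_N$-invariants in $\U(\so_N)\ot\Cl_0$.
\end{proposition}

\begin{proof}
(i) Three operations take solutions of \eqref{RE} to solutions. The first is multiplication by a scalar series. The second is passage to a principal submatrix: in an orthonormal basis, the relation between $S_{ij}(x)$ and $S_{gh}(y)$ involves only the indices $i,j,g,h$. The third replaces a solution $S(x)$ of size $r$ by $S(-x-r/2)^{-1}$. To check it, invert both sides of \eqref{RE}, and use that $R(x)R(-x)$ is a scalar while $\widetilde R(x)\widetilde R(r-x)=1$.

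Take any $p\ge0$. Write the generators of the Clifford algebra of $\CC^N\ot\CC^{n+p}$ as a block matrix $(\Gamma\ H)$, where $H$ has $p$ columns. Define $H'$ in the same way as $\Gamma'$. By \eqref{eval} and \eqref{spin}, a scalar multiple of
$$
K(x)=\begin{pmatrix}x-m+\Gamma'\Gamma&\Gamma'H\\H'\Gamma&x-m+H'H\end{pmatrix}
$$
solves \eqref{RE}. Apply the third operation, take the upper left $n\times n$ block, and apply the third operation again. Up to a scalar factor, the result is the inverse of the upper left block of $K(x-p/2)^{-1}$. With $u=x-m-p/2$ this inverse equals
$$
u+\Gamma'\Gamma-\Gamma'H(u+H'H)^{-1}H'\Gamma=u\,\bigl(1+\Gamma'(u+HH')^{-1}\Gamma\bigr).
$$
Here we used the identity $H(u+H'H)^{-1}H'=1-u\,(u+HH')^{-1}$, valid over any associative algebra.

The entries of $HH'$ commute with those of $\Gamma$. So there is a homomorphism $\pi_p$ from $\U(\so_N)\ot\Cl$ to the larger Clifford algebra, which is the identity on $\Cl$ and maps $F$ to $HH'-p/2$. It maps $x-m+F$ to $u+HH'$. Thus the right hand side of \eqref{hom} satisfies \eqref{RE} after applying any $\pi_p$.

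It remains to see that the kernels of all $\pi_p$ have zero intersection. For $p=2q$ the entries of $H$ act on $\Lambda(\CC^N\ot\CC^q)$. As an $\so_N$-module this space contains $(\CC^N)^{\ot r}$ for every $r\le q$. The algebra $\U(\so_N)$ acts faithfully on the sum of all tensor powers of $\CC^N$, and the claim follows.

(ii) The element $-1\in\mathrm O_N$ acts trivially on $\U(\so_N)$, and by parity on $\Cl$. Since $N$ is odd, the algebra in question is $(\U(\so_N)\ot\Cl)^{\mathrm O_N}$. For the filtration by total degree, its graded algebra consists of the $\mathrm O_N$-invariants in $\operatorname{S}(\Lambda^2\CC^N)\ot\Lambda(\CC^N\ot\CC^n)$. By the first fundamental theorem for $\mathrm O_N$ \cite{W}, these are spanned by complete contractions of the indices belonging to $\CC^N$. Each entry of $F$ carries two such indices, and each $\gamma_{ai}$ carries one. So every contraction is, up to sign, a product of closed cycles and open chains. These are the symbols of $\operatorname{tr}F^s$ and of $(\Gamma'F^s\Gamma)_{ij}$ respectively. The former elements are central in $\U(\so_N)$. The latter, for $s\ge0$, are invariant and generate the image of \eqref{hom}. Induction on the degree finishes the proof.
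\end{proof}

Take an irreducible $\ZZ_2$-graded module $\Sigma_0\oplus\Sigma_1$ over the Clifford algebra generated by $\gamma_{01},\ldots,\gamma_{0n}$. For odd $n$ both summands are the spinor module of $\so_n$. For even $n$ they are the two half-spinor modules. Form the graded tensor product
$$
(\Sigma_0\oplus\Sigma_1)\ot\Lambda(\CC^n)^{\ot m}.
$$
For $a>0$ let $\gamma_{ai}$ and $\gamma_{-a,i}$ act in the $a$th exterior algebra, by multiplication and by contraction with the $i$th basis vector. This gives an irreducible graded $\Cl$-module. Each of its two homogeneous components is therefore irreducible over $\Cl_0$. We take either component as $V$.

The map $\Cl_0\to\End V$ is then surjective. By complete reducibility, the algebra of invariants in Proposition \ref{olsh} maps onto $\Ag$.

In all three cases $F_{aa}$ acts on $V$ as the degree in the $a$th exterior algebra minus $n/2$. Hence $\la-\mu$ is a weight of $V$ exactly when all $k_a$ in \eqref{labels} lie in $\{0,\ldots,n\}$, and then
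$$
V^{\la-\mu}=\Sigma\ot\Lambda^{k_1}\ot\cdots\ot\Lambda^{k_m}.
$$
Let $\Phi^\la_\mu$ be this space with the structure of the standard module \eqref{standard}. If $\la-\mu$ is not a weight of $V$, put $\Phi^\la_\mu=0$. In case (B) with even $n$ and fixed $V$, the half-spinor module $\Sigma$ alternates with the parity of $k_1+\cdots+k_m$. For fixed $k$, the two choices of $V$ give the two choices of $\Sigma$.

\subsection{\itshape Coinvariants of Verma modules}

In each case we have a homomorphism $\X(\g')\to\Ag$. It is given by \eqref{hom} in case (B), and by \cite[Proposition 4.2]{KN} in the other two cases. Hence $\SY(\g')$ acts on every $\F(M)$.

\begin{theorem}\label{ident}
For all $\la$ and $\mu$, the map \eqref{iota} is an isomorphism of $\SY(\g')$-modules $\Phi^\la_\mu\to\F(M_\mu)$. In cases {\rm(B)} and {\rm(C)}, the $\Ag$-submodules of $\F(M_\mu)$ correspond to the $\Y(\g')$-submodules of $\Phi^\la_\mu$. In case {\rm(D)} they correspond to the $\mathrm O_n$-stable $\Y(\so_n)$-submodules.
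\end{theorem}

\begin{proof}
\emph{Cases {\rm(C)} and {\rm(D)}.} By \cite[Proposition 4.5]{KN}, the map \eqref{iota} identifies the $\X(\g')$-module $\F(M_\mu)$ with $\Phi^\la_\mu$, after $S(x)$ is multiplied by a scalar series $f(x)$. Then $O(x)$ acts as $f(x)/f(-x)$. So restriction through \eqref{section} gives a module similar to $\Phi^\la_\mu$.

By \cite[Proposition 4.2]{KN}, the invariants of $\mathrm{Sp}_{2m}$ or $\mathrm O_{2m}$ in $\Ar$ are generated by the image of $\X(\g')$ and by central elements of $\U(\g)$. The latter act on $\F(M_\mu)$ by scalars. This settles case (C). In case (D), by \cite[Lemma 4.7]{KN} a reflection $\upsilon_0\in\mathrm O_n$ acts on $V$ by an element of $\Ag$ which changes sign under $\mathrm O_{2m}\setminus\mathrm{SO}_{2m}$. Hence $\Ag=\Ar^{\mathrm O_{2m}}\oplus\Ar^{\mathrm O_{2m}}\upsilon_0$, and the claim follows.

\emph{Case {\rm(B)}.} We compare the actions of the generators from Lemma \ref{gen}. The matrix $S^{(1)}$ over $\Y(\so_n)$ is skew-symmetric. Its image under \eqref{section} and \eqref{hom} differs from $\Gamma'\Gamma$ by a multiple of the identity matrix. So this image is $\Gamma'\Gamma-N/2$, and the two actions of $\so_n$ agree.

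Fix an isotropic vector $v$ and put $c_a=\sum_iv_i\gamma_{ai}$ for $|a|\le m$. These elements anticommute, so $\sum_ac_{-a}c_a=0$. Therefore neither the factor $O(x)^{-1/2}$ nor the shift by $m$ in \eqref{hom} contributes to the image of $J(v)$. That image is
\begin{equation}\label{Jimage}
-\sum_{a,b}F_{ab}\ot c_{-a}c_b .
\end{equation}
For $a>0$ put $e^{(a)}_i=\gamma_{ai}\,c_{-a}$. This is the operator $\sum_jE_{ij}v_j$ in the $a$th exterior factor. We have
\begin{equation}\label{ee}
\sum_iv_i\,e^{(a)}_i=c_ac_{-a},\qquad
\sum_i\bigl(e^{(a)}_i\bigr)^2=\sum_i\gamma_{ai}(v_i-\gamma_{ai}c_{-a})\,c_{-a}=c_ac_{-a}.
\end{equation}
Let $d^{(a)}_i$ be the operator $\sum_jG_{ij}v_j$ on the product of $\Sigma$ and the first $a-1$ exterior factors. Formula \eqref{spin} with $2a-1$ in place of $N$ gives
\begin{equation}\label{dd}
\sum_{|b|<a}\gamma_{-b,i}\,c_b=(a-\half)\,v_i+d^{(a)}_i .
\end{equation}

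Apply \eqref{Jimage} to the class of $1_\mu\ot\phi$ with $\phi\in V^{\la-\mu}$. The terms with $a<b$ vanish. The terms with $a=b$ act on $\phi$ as $2\sum_{a>0}\mu_a\,c_ac_{-a}$. In the coinvariants, the terms with $a>b$ act as $\sum_{a>b}\zeta(F_{ab})\,c_{-a}c_b$. Here the summands for $(a,b)$ and $(-b,-a)$ are equal, and those with $b=-a$ vanish. By \eqref{dd} the last sum is
$$
2\sum_{a>|b|}\sum_i\gamma_{ai}\gamma_{-b,i}\,c_{-a}c_b
=-2\sum_{a>|b|}\sum_ie^{(a)}_i\,\gamma_{-b,i}\,c_b
=\sum_{a>0}\Bigl(2\rho_a\,c_ac_{-a}-2\sum_ie^{(a)}_id^{(a)}_i\Bigr).
$$
Thus $J(v)$ acts on $\F(M_\mu)$ as
\begin{equation}\label{Jaction}
2\sum_{a=1}^m\Bigl(z_a\,c_ac_{-a}-\sum_ie^{(a)}_id^{(a)}_i\Bigr).
\end{equation}

Now consider the standard module. By \eqref{eval}, $J(v)$ vanishes on $\Sigma$. On the $a$th exterior factor we have
$$
\sum_jT_{ij}(x)\,v_j=v_i+e^{(a)}_ix^{-1}+(z_a+\half)\,e^{(a)}_ix^{-2}+\cdots.
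$$
By \eqref{coact}, attaching this factor to the preceding ones adds to the action of $J(v)$ the operator
$$
(2z_a+1)\sum_iv_i\,e^{(a)}_i-\sum_i\bigl(e^{(a)}_i\bigr)^2-2\sum_ie^{(a)}_id^{(a)}_i .
$$
By \eqref{ee} this is the $a$th summand of \eqref{Jaction}. The first assertion is proved.

By Proposition \ref{olsh} and the remark after \eqref{section}, the algebra $\Ag$ is generated by its centre and the image of $\SY(\so_n)$. It remains to show that the centre of $\Ag$ acts on $\F(M_\mu)$ by scalars. Fix $\la-\mu$. By the Poincar\'e--Birkhoff--Witt theorem, the action of any element of $\Ag$ on $V^{\la-\mu}$ is polynomial in $\mu$. Suppose that no $(\mu+\rho)(H_\beta)$ is an integer. Then $\la$ is dominant and $M_\mu=L_\mu$, so the centre acts by scalars by Corollary \ref{top}. Such weights $\mu$ are Zariski dense.
\end{proof}

From now on we identify $\F(M_\mu)$ with $\Phi^\la_\mu$.

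\section{Irreducible representations of twisted Yangians}

\subsection{\itshape Highest vectors}

We now use a basis $f_1,\ldots,f_n$ of $\CC^n$ in which $f_i$ pairs only with $f_{n+1-i}$, with value $1$ for $2i\le n+1$. The coordinates of a weight of $\g'$ are its values on $G_{11},\ldots,G_{ll}$.

Let $\g'=\so_{2l}$, and let $\upsilon\in\mathrm O_n$ exchange $f_l$ and $f_{l+1}$. The \emph{conjugate} of a module is its twist by $S(x)\mapsto\upsilon^{-1}S(x)\,\upsilon$. This automorphism extends to the Hopf algebra $\Y(\gl_n)$, and the extension preserves each $\Lambda^k_z$ up to isomorphism. Hence in case (B) conjugation exchanges the two standard modules with the same $(k,z)$. We give the definitions and proofs below for the module $\Sigma$ of highest weight $(\half,\ldots,\half)$. For the other half-spinor module, the vector $\psi$ and its weight $\varpi$ are defined by conjugation, and the same proofs apply.

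A \emph{highest vector} is a non-zero vector killed by all $S_{ij}(x)$ with $i<j$, on which each $S_{ii}(x)$ acts by a scalar series $g_i(x)$. An irreducible finite-dimensional module has a highest vector, unique up to a scalar. It is determined by the series $g_i(x)$ with $i>l$; see \cite[Section 4.2]{M2}.

Let $\psi\in\Phi(k,z)$ be the tensor product of the highest vector of $\Sigma$ and of the vectors $f_1\wedge\cdots\wedge f_{k_a}$. Denote its $\g'$-weight by $\varpi$. In case (B) the eigenvalues on the highest vector of $\Sigma$ are
$$
\sigma_i(x)=\frac{2x}{2x+1}\quad\text{for }i>n-l,\qquad\sigma_{l+1}(x)=1\quad\text{if $n$ is odd}.
$$
In cases (C) and (D) put $\sigma_i(x)=1$. The eigenvalue $\eta_{ai}(x)$ of $T_{ii}(x)$ on $f_1\wedge\cdots\wedge f_{k_a}$ is $(x-z_a+\half)/(x-z_a-\half)$ for $i\le k_a$, and is $1$ otherwise. By \cite[Proposition 4.2.11]{M2} the vector $\psi$ is highest, and for $i>l$
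$$
g_i(x)=\sigma_i(x)\,h_i(x),\qquad h_i(x)=\prod_{a=1}^m\eta_{ai}(x)\,\eta_{a,n+1-i}(-x).
$$
For even $n$ also put $h_l(x)=h_{l+1}(-x)$. Then for $j=1,\ldots,l$ we get
\begin{equation}\label{ratio}
\frac{h_{n-j}(x)}{h_{n-j+1}(x)}=\frac{Q_j(x+\half)}{Q_j(x-\half)},
\end{equation}
where
\begin{equation}\label{Q}
Q_j(x)=\prod_{k_a=j}(x+z_a)\prod_{k_a=n-j}(x-z_a).
\end{equation}

\begin{lemma}\label{weights}
{\rm(i)} For $p=1,\ldots,l$ the sum of the first $p$ coordinates of any weight of $\Phi(k,z)$ is at most the same sum for $\varpi$. The subspace of weight $\varpi$ is $\CC\psi$.

{\rm(ii)} Let $\Phi(k',z')$ be a standard module of the same case and with the same $m$, for any choice of $\Sigma$. If $\varpi$ is a weight of $\Phi(k',z')$, then
$$
\sum_a(k'_a-\tfrac n2)^2\le\sum_a(k_a-\tfrac n2)^2 .
$$
\end{lemma}

\begin{proof}
Put $r_a=\min(k_a,n-k_a)$. Then $\Lambda^{k_a}\cong\Lambda^{r_a}$ over $\g'$. So the sum of the first $p$ coordinates of a weight of $\Lambda^{k_a}$ is at most $\min(p,r_a)$. Equality holds for all $p$ only for the weight of $f_1\wedge\cdots\wedge f_{k_a}$, which has multiplicity one. For a spinor module the bound is $p/2$, and equality holds for all $p$ only for the weight $(\half,\ldots,\half)$. This proves (i).

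Define $r'_a$ from $k'_a$ in the same way. Under the assumption of (ii), the same bounds give
$$
\sum_a\min(p,r_a)\le\sum_a\min(p,r'_a)\qquad\text{for }p=1,\ldots,l .
$$
For $r=0,\ldots,l$ one checks by induction on $r$ that
$$
r(n-r)=2\sum_{p=1}^{l-1}\min(p,r)+(n-2l+1)\min(l,r).
$$
Hence $\sum r_a(n-r_a)\le\sum r'_a(n-r'_a)$. Finally, $(k_a-n/2)^2=n^2/4-r_a(n-r_a)$.
\end{proof}

\subsection{\itshape Irreducible quotients}

Call an index $a$ \emph{exceptional} if we are in case (D) and $(k_a,z_a)=(n/2,0)$. We need the following result of \cite[Proposition 4.8, Theorems 5.4 and 5.5]{KN}.

\begin{itemize}
\item[(S)] In case (D), for a good pair $(\la,\mu)$ the module $\Phi^\la_\mu$ has a non-zero quotient which is irreducible under the joint action of $\Y(\so_n)$ and $\mathrm O_n$. If no index is exceptional, this quotient is irreducible over $\Y(\so_n)$. Otherwise it is a direct sum of two conjugate irreducible $\Y(\so_n)$-modules, not isomorphic to each other.
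\end{itemize}

\begin{proposition}\label{dominant}
Let $\la$ be dominant, and let $\la-\mu$ be a weight of $V$.
\begin{itemize}
\item[\rm(i)] We have $\F(L_\mu)\ne0$ if and only if the pair $(\la,\mu)$ is good.
\item[\rm(ii)] The module $\Phi^\la_\mu$ has a unique maximal proper $\Ag$-submodule $\mathrm R$, and $\psi\notin\mathrm R$. We have $\mathrm R=0$ if and only if no root is critical.
\item[\rm(iii)] If no index is exceptional, then $\mathrm R$ is the unique maximal proper $\Y(\g')$-submodule, and $\psi$ generates $\Phi^\la_\mu$ over $\Y(\g')$. If some index is exceptional, then $\psi$ does not generate it.
\end{itemize}
\end{proposition}

\begin{proof}
Let $(\la,\mu)$ be good. The module $\F(N_\mu)$ has a filtration with factors $\F(L_{\mu'})$, where $L_{\mu'}$ runs through the composition factors of $N_\mu$. Each factor is a quotient of $\Phi^\la_{\mu'}$. By Proposition \ref{good}(ii) and Lemma \ref{weights}(ii), $\varpi$ is not a weight of $\Phi^\la_{\mu'}$. Hence $\psi\notin\F(N_\mu)$. Together with Proposition \ref{good}(i) this proves (i). For a good pair, (ii) now follows with $\mathrm R=\F(N_\mu)$ from Corollary \ref{top} and Proposition \ref{good}(iii).

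By Proposition \ref{good}(i), any other $\Phi^\la_\mu$ is isomorphic to some $\Phi^\la_{w\circ\mu}$ with a good pair, where $w\circ\la=\la$. The element $w$ permutes the pairs $(k_a,z_a)$ and replaces some of them by $(n-k_a,-z_a)$. This affects neither $\varpi$ nor the existence of critical roots or exceptional indices. By Lemma \ref{weights}(i) the isomorphism respects the lines $\CC\psi$. So (ii) holds in general, and in (iii) we may assume that the pair is good.

In cases (B) and (C), part (iii) follows from (ii) and Theorem \ref{ident}. In case (D) the quotient in (S) is $\Phi^\la_\mu/\mathrm R$ by (ii). If some index is exceptional, the image of $\psi$ spans a weight subspace, and so lies in one of the two summands. Then $\psi$ is not cyclic.

Suppose that no index is exceptional, so that $\mathrm R$ is a maximal $\Y(\so_n)$-submodule. Let $\mathrm R_0\subset\mathrm R$ be the intersection of all maximal $\Y(\so_n)$-submodules. It is $\mathrm O_n$-stable, and $\Phi^\la_\mu/\mathrm R_0$ is semisimple over $\Y(\so_n)$. Take a $\Y(\so_n)$-linear projector of this quotient onto $\mathrm R/\mathrm R_0$, and average it over the group $\{1,\upsilon_0\}$. The kernel of the average is an $\mathrm O_n$-stable complement to $\mathrm R/\mathrm R_0$. Its preimage is an $\Ag$-submodule not contained in $\mathrm R$, so it is all of $\Phi^\la_\mu$. Thus $\mathrm R_0=\mathrm R$, as required.
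\end{proof}

Put $\Psi^\la_\mu=\Phi^\la_\mu/\mathrm R$. For a good pair this is $\F(L_\mu)$.

\subsection{\itshape Spinor representations of $\Y(\so_n)$}

The assignments $T_{ij}(x)\mapsto T_{ji}(x)$ and $S_{ij}(x)\mapsto S_{ji}(x)$ define anti-automorphisms of $\Y(\gl_n)$ and of $\Y(\g')$ respectively \cite[Subsection 4.2]{KN}. A star will denote the corresponding dual module. These dualities preserve weights. The modules $\Lambda^k_z$ and $\Sigma$ are self-dual over $\Y(\gl_n)$ and $\Y(\g')$ respectively. Over $\Y(\gl_n)$, duality reverses the order of tensor factors.

Let $\bar\Lambda^k_z$ be the twist of $\Lambda^k_z$ by the automorphism $T(x)\mapsto\widetilde T(-x)$. Transposing \eqref{coact} gives $(\Theta\ot\Lambda^k_z)^*\cong\Theta^*\ot\bar\Lambda^k_z$ for any finite-dimensional $\Y(\g')$-module $\Theta$; cf.\ \cite[Subsection 4.7]{KN}. Hence
\begin{equation}\label{dual}
\Phi(k,z)^*\cong\Sigma\ot\bar\Lambda^{k_1}_{z_1}\ot\cdots\ot\bar\Lambda^{k_m}_{z_m}.
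\end{equation}
The contragredient of the $\gl_n$-module $\Lambda^k$ is $\Lambda^{n-k}\ot\det^{-1}$. So $\bar\Lambda^k_z$ is isomorphic to $\Lambda^{n-k}$ with the action $T_{ij}(x)\mapsto\delta_{ij}+(E_{ij}-\delta_{ij})(x+z+\half)^{-1}$. This differs from the action on $\Lambda^{n-k}_{-z}$ by a scalar series. Therefore $\Phi(k,z)^*$ is similar to the standard module with the parameters $(n-k_a,-z_a)$ and the same $\Sigma$.

\begin{lemma}\label{duality}
Let $\Phi$ be a standard module.
\begin{itemize}
\item[\rm(i)] If $\psi$ generates $\Phi$, then $\Phi$ has a unique irreducible quotient $\Psi$, and $\Psi^*\cong\Psi$. Up to a scalar there is exactly one non-zero intertwining operator $\Phi\to\Phi^*$. Its image is isomorphic to $\Psi$.
\item[\rm(ii)] The module $\Phi$ is irreducible if and only if both $\Phi$ and $\Phi^*$ are generated by their subspaces of weight $\varpi$.
\end{itemize}
\end{lemma}

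\begin{proof}
(i) No proper submodule has the weight $\varpi$, so the sum of all proper submodules is proper. This gives $\Psi$. The subspace of weight $\varpi$ in $\Psi^*$ is a line. For $i<j$ the coefficients of $S_{ij}(x)$ increase at least one of the partial sums in Lemma \ref{weights}(i), so they kill this line. The $S_{ii}(x)$ act on it by the same series as on $\psi$. Hence $\Psi^*\cong\Psi$, and we get an operator $\Phi\to\Psi\cong\Psi^*\subset\Phi^*$. Any intertwining operator is determined by the image of $\psi$, which lies in a one-dimensional weight subspace.

(ii) Necessity is clear. For sufficiency, take a proper submodule of $\Phi$. It does not have the weight $\varpi$. Its annihilator then contains the subspace of weight $\varpi$ of $\Phi^*$, and so equals $\Phi^*$. Thus the submodule is zero.
\end{proof}

We recall the part of Molev's classification which concerns non-integrable modules; see \cite[Theorems 5.9 and 6.7]{M1} or \cite[Theorems 4.4.14 and 4.5.9]{M2}.

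\begin{itemize}
\item[(M)] Let $n\ge3$, and let $\Psi$ be a non-integrable irreducible finite-dimensional $\Y(\so_n)$-module. For even $n$, replace $\Psi$ by its conjugate if necessary. Then the highest vector has eigenvalues $g_i(x)=\sigma_i(x)h_i(x)$ for $i>l$, where the $\sigma_i(x)$ are those of case (B), and the $h_i(x)$ satisfy \eqref{ratio} for some monic polynomials $Q_1,\ldots,Q_l$. For even $n$ the polynomial $Q_l$ is even.
\end{itemize}

\begin{theorem}\label{spinor}
Let $n\ge3$, and let $\Sigma$ be an irreducible spinor module of $\so_n$. Take $k_1,\ldots,k_m\in\{0,\ldots,n\}$ and $z_1,\ldots,z_m\in\CC$, and put $y_a=z_a+k_a-n/2$. Suppose that none of the numbers
\begin{equation}\label{domB}
y_b-y_a,\quad y_a+y_b\quad(1\le a<b\le m),\qquad 2y_a\quad(1\le a\le m)
\end{equation}
is a positive integer. Then up to a scalar there is exactly one non-zero $\Y(\so_n)$-intertwining operator
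$$
\Sigma\ot\Lambda^{k_1}_{z_1}\ot\cdots\ot\Lambda^{k_m}_{z_m}\ \longrightarrow\
\Sigma\ot\bar\Lambda^{k_1}_{z_1}\ot\cdots\ot\bar\Lambda^{k_m}_{z_m}.
$$
Its image is the unique irreducible quotient of the source. If $\Sigma$ has highest weight $(\half,\ldots,\half)$, then the image has the polynomials \eqref{Q}. The other half-spinor module gives the conjugate image.

Every non-integrable irreducible finite-dimensional $\Y(\so_n)$-module is similar to such an image, for some $m\ge0$ and with $0<k_a<n$ for all $a$.
\end{theorem}

\begin{proof}
For $m=0$ the first three assertions are clear. For $m>0$ the condition on \eqref{domB} says that $\la$ is dominant for $\so_{2m+1}$. The three assertions then follow from Proposition \ref{dominant}(iii), Lemma \ref{duality}(i) and Subsection 3.1.

Now let $\Psi$ be non-integrable. Since both half-spinor modules are allowed, we may assume that $\Psi$ itself has the form described in (M). Factor its polynomials as in \eqref{Q} with $0<k_a<n$. For $n=2l$ this is possible because $Q_l$ is even. The Weyl group of $\so_{2m+1}$ acts on the corresponding pair $(\la,\mu)$ by permuting the pairs $(k_a,z_a)$ and replacing some of them by $(n-k_a,-z_a)$. These operations preserve \eqref{Q}. So by (O1) we may assume that $\la$ is dominant.

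The modules $\Psi$ and $\Psi^\la_\mu$ then have the same ratios \eqref{ratio}. Hence their series $g_i(x)$ with $i>l$ differ by a common factor $f(x)$. For even $n$, the ratio with $j=l$ shows that $f(x)$ is even. For odd $n$, the series $S_{l+1,l+1}(x)$ is even by (Y1), so $f(x)$ is again even. Thus the two modules are similar.
\end{proof}

Together with \cite[Section 5]{KN}, this shows that every irreducible finite-dimensional module of $\Y(\spl_n)$, or of $\Y(\so_n)$ with $n\ge3$, is similar to some $\Psi^\la_\mu$ or to one of the two summands in (S). By Proposition \ref{good}(i) the pair $(\la,\mu)$ can be chosen good.

\subsection{\itshape Multiplicities and characters}

Let $W_\mu$ be the group generated by the reflections $s_\beta$ with $(\mu+\rho)(H_\beta)\in\ZZ$. The positive roots among these $\beta$ determine its Coxeter generators. Denote its length function by $\ell$, its Bruhat order by $\le$, and its Kazhdan--Lusztig polynomials by $P_{u,w}$. Let $\xi$ be the weight in $W_\mu\circ\mu$ such that no $(\xi+\rho)(H_\beta)$ with $\beta>0$ is a positive integer. Let $w\in W_\mu$ be the shortest element with $w\circ\xi=\mu$. The Kazhdan--Lusztig theorem of Beilinson--Bernstein and Brylinski--Kashiwara, in the form valid for arbitrary weights \cite[Theorem 1.1]{KT}, states that
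\begin{equation}\label{KLO}
[L_\mu]=\sum_{u\le w}(-1)^{\ell(w)-\ell(u)}P_{u,w}(1)\,[M_{u\circ\xi}].
\end{equation}

\begin{theorem}\label{KL}
In any of the cases {\rm(B)}, {\rm(C)}, {\rm(D)} let $(\la,\mu)$ be a good pair. In the Grothendieck group of finite-dimensional $\SY(\g')$-modules we have
\begin{align}
[\Phi^\la_\mu]&=\sum_{\mu'}\,[M_\mu:L_{\mu'}]\,[\Psi^\la_{\mu'}],\label{mult}\\
[\Psi^\la_\mu]&=\sum_{u\le w}(-1)^{\ell(w)-\ell(u)}P_{u,w}(1)\,[\Phi^\la_{u\circ\xi}].\label{char}
\end{align}
The first sum is over all $\mu'$ such that $\la-\mu'$ is a weight of $V$ and the pair $(\la,\mu')$ is good. In particular,
\begin{equation}\label{dim}
\dim\Psi^\la_\mu=\dim\Sigma\,\sum_{u\le w}(-1)^{\ell(w)-\ell(u)}P_{u,w}(1)\prod_{a=1}^m\binom{n}{\la_a-(u\circ\xi)_a+n/2}.
\end{equation}
\end{theorem}

\begin{proof}
Apply the exact functor $\F$ to a composition series of $M_\mu$ and to \eqref{KLO}. By Theorem \ref{ident} it takes $M_{\mu'}$ to $\Phi^\la_{\mu'}$. By Proposition \ref{dominant}(i) and \eqref{iota}, it takes $L_{\mu'}$ to $\Psi^\la_{\mu'}$ when $\mu'$ occurs in the first sum, and to zero otherwise.
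\end{proof}

The $\g'$-character of a standard module is the product of the characters of its tensor factors. So \eqref{char} gives the character of $\Psi^\la_\mu$. In case (B) with even $n$, the half-spinor factor varies from term to term as explained at the end of Subsection 2.3. When there is an exceptional index, each of the two irreducible summands of $\Psi^\la_\mu$ has half the dimension \eqref{dim}.

For example, in case (B) take $n=3$, $m=2$, $k=(1,1)$ and $z=(-\frac12,-\frac32)$. Then $\mu=0$, and all $P_{u,w}$ equal $1$. The sum in \eqref{dim} becomes the determinant of the matrix with the entries $\binom3{y_a-z_b+3/2}-\binom3{y_a+z_b+3/2}$. Hence
$$
\dim\Psi^\la_\mu=2\det\begin{pmatrix}2&3\\1&3\end{pmatrix}=6 .
$$
This agrees with \eqref{Q}, which gives the polynomial $(x-\frac12)(x-\frac32)$ of the evaluation module of spin $5/2$.

\subsection{\itshape Cyclicity and irreducibility}

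We now drop the assumption that $\la$ is dominant. For $a=1,\ldots,m$ put $k_{-a}=n-k_a$ and $z_{-a}=-z_a$. Call an ordered pair $(a,b)$ of distinct indices from $\{\pm1,\ldots,\pm m\}$ \emph{critical} if
\begin{equation}\label{pair}
z_a-z_b\in\ZZ\qquad\text{and}\qquad\max(0,k_b-k_a)<z_a-z_b\le\min(n-k_a,k_b).
\end{equation}
For the pairs with $b=-a$ there are two provisos. In case (C) we also require that $z_a\in\ZZ$. In case (D) such pairs are never critical.

\begin{theorem}\label{criterion}
In any of the cases {\rm(B)}, {\rm(C)}, {\rm(D)} take any standard module $\Phi=\Phi(k,z)$.
\begin{itemize}
\item[\rm(i)] The vector $\psi$ generates $\Phi$ over $\Y(\g')$ if and only if no index is exceptional and no pair $(a,b)$ with $a>b$ is critical.
\item[\rm(ii)] The $\Y(\g')$-module $\Phi$ is irreducible if and only if no index is exceptional and no pair is critical.
\end{itemize}
\end{theorem}

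\begin{proof}
\emph{Pairs and roots.} Let $\varepsilon_1,\ldots,\varepsilon_m$ be the basis dual to $F_{11},\ldots,F_{mm}$. Put $\varepsilon_{-a}=-\varepsilon_a$. Let $p=z_a-z_b$. For $|a|\ne|b|$ attach to $(a,b)$ the root $\beta=\varepsilon_a-\varepsilon_b$. The values of $\mu+\rho$ and $\la+\rho$ on $H_\beta$ are $p$ and $p+k_a-k_b$. Passing from $\mu$ to $s_\beta\circ\mu$ replaces $k_a,k_b$ by $k_a+p,\,k_b-p$. So \eqref{crit} is equivalent to \eqref{pair}.

To a pair $(a,-a)$ attach the root $\varepsilon_a$ in case (B), and the root $2\varepsilon_a$ in case (C). The same description applies, except that in case (C) the two values on $H_\beta$ are halved. In case (D) there is no such root. Thus the critical roots are exactly those attached to the critical pairs. The attached root is negative exactly when $a>b$.

\emph{Two factors over $\Y(\gl_n)$.} We need the analogue of Proposition \ref{dominant} for the $\Y(\gl_n)$-module $\Theta=\Lambda^{k_1}_{z_1}\ot\Lambda^{k_2}_{z_2}$. Namely, if $y_1-y_2$ is not a negative integer, then $\Theta$ is generated by the product of the two highest vectors, and it is irreducible if and only if the pair $(1,2)$ is not critical. This is known, see \cite{AK,NT1}, and it also follows from Section 1 as we now explain.

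Take $\g=\gl_2$ and $V=\Lambda(\CC^2\ot\CC^n)$. By \cite[Propositions 4.1 and 4.3]{KN}, $\Theta=\F(M_\mu)$ for $\mu+\rho=(z_1,z_2)$ and $\la-\mu=(k_1,k_2)$, with the same submodules over $\Ag$ and over $\Y(\gl_n)$. The $\gl_n$-weight of the product of highest vectors has multiplicity one. If it occurs in $\Lambda^{k'_1}\ot\Lambda^{k'_2}$, then $k'_1+k'_2=k_1+k_2$ and both $k'_a$ lie between $k_1$ and $k_2$. Hence $(k'_1)^2+(k'_2)^2\le k_1^2+k_2^2$. With this in place of Lemma \ref{weights}, the proofs of Proposition \ref{dominant} and Lemma \ref{duality} apply to $\Theta$.

\emph{Proof of {\rm(i)}.} The group of signed permutations acts on the sequences $y$ and $z$ simultaneously. It preserves $\varpi$ and the existence of exceptional indices, and it carries critical roots to critical roots. Its Coxeter generators are the transpositions $s_a$ of $a$ and $a+1$, and the sign change $s_0$ at the index $1$. Each generator is a reflection in a simple root of $\g$, except for $s_0$ in case (D), which permutes the positive roots.

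We use induction on the least length of a signed permutation $w$ that makes $\la$ dominant. If $\la$ is already dominant, no negative root is critical, and (i) is Proposition \ref{dominant}(iii). Otherwise write $w=w's$, where $s$ is a generator and $w'$ is shorter than $w$. Let $\Phi'$ be the standard module obtained by applying $s$ to the parameters of $\Phi$. By induction, (i) holds for $\Phi'$. Put
$$
\Theta=\Lambda^{k_a}_{z_a}\ot\Lambda^{k_{a+1}}_{z_{a+1}}\quad\text{if }s=s_a\text{ with }a>0,\qquad\qquad
\Theta=\Sigma\ot\Lambda^{k_1}_{z_1}\quad\text{if }s=s_0 .
$$
This is a module over $\Y(\gl_n)$ or $\Y(\g')$ respectively. By Subsection 3.3, up to similarity $\Phi'$ is obtained from $\Phi$ by replacing the factor $\Theta$ by $\Theta^*$. So if $\Theta\cong\Theta^*$, then $\Phi$ and $\Phi'$ are similar. By Lemma \ref{weights}(i), $\psi$ is then cyclic in both or in neither.

In case (D) with $s=s_0$ we do have $\Theta\cong\Theta^*$, because $\Lambda^k_z$ and $\bar\Lambda^k_z$ have the same restriction to $\Y(\so_n)$ \cite[Subsection 4.4]{KN}. As $s_0$ permutes the negative roots, (i) follows for $\Phi$.

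In all other cases $s=s_\alpha$ for a simple root $\alpha$, and $w(\alpha)$ is negative. Since $w$ makes $\la$ dominant, $(\la+\rho)(H_\alpha)$ is not a positive integer. Hence $\alpha$ is not critical for $\Phi$, and the parameters of $\Theta^*$ are dominant. Apply to $\Theta^*$ either Proposition \ref{dominant} with $m=1$, or its analogue for two factors. It shows that $\Theta^*$ is generated by its highest vector, and that it is irreducible if and only if $-\alpha$ is not critical for $\Phi$.

Suppose that $-\alpha$ is not critical for $\Phi$. Then $\Theta\cong\Theta^*$ by Lemma \ref{duality}(i). The reflection $s$ permutes the negative roots other than $-\alpha$, and neither of $\pm\alpha$ is critical. So $\Phi$ has a negative critical root if and only if $\Phi'$ has one. This gives (i) for $\Phi$.

Suppose that $-\alpha$ is critical for $\Phi$. By Lemma \ref{duality}(ii), the highest vector of $\Theta$ generates a proper submodule. The tensor product of this submodule with the remaining factors is a proper submodule of $\Phi$ containing $\psi$. So $\psi$ is not cyclic, as (i) asserts.

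\emph{Proof of {\rm(ii)}.} The module $\Phi^*$ is similar to the standard module with the parameters $(k_{-a},z_{-a})$. By \eqref{pair}, a pair $(a,b)$ is critical for these parameters if and only if $(b,a)$ is critical for $\Phi$. Now apply (i) to both modules, and use Lemma \ref{duality}(ii).
\end{proof}

Part (i) and Lemma \ref{duality}(i) extend Theorem \ref{spinor}, and the realizations of \cite{KN,KNP}, beyond dominant parameters.

\begin{corollary}
Suppose that no index is exceptional and no pair $(a,b)$ with $a>b$ is critical. Then up to a scalar there is exactly one non-zero intertwining operator from \eqref{standard} to \eqref{dual}, and its image is irreducible.
\end{corollary}

Each condition in part (ii) involves at most two exterior factors. This gives a twisted counterpart, for exterior powers, of the binary property of tensor products studied in \cite{NT2}.

\begin{corollary}
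For $m\ge2$, the $\Y(\g')$-module \eqref{standard} is irreducible if and only if $\Sigma\ot\Lambda^{k_a}_{z_a}\ot\Lambda^{k_b}_{z_b}$ is irreducible for all $1\le a<b\le m$.
\end{corollary}

\end{document}
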